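\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ot}{\widetilde{O}(1)}
\newcommand{\Omt}{\widetilde{\Omega}(1)}

\title{Independent Sets and Tree Independence Number.\\ Graphs with No Long Even Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every fixed $t$, \textsc{Maximum Weight Independent Set} and \textsc{Weighted Feedback Vertex Set} can be solved in quasi-polynomial time in graphs with no even hole of length at least $t$. This was known, by unrelated methods, for even-hole-free graphs and for graphs with no long hole or no long induced path. Our class contains all of these. We also prove that a graph with no long even hole and no large induced complete bipartite subgraph has polylogarithmic tree independence number. Both results follow from one theorem about balanced separators.
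\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle of length at least four, and it is \emph{even} if its length is even. For $t\ge4$, let $\G_t$ be the class of graphs with no even hole of length at least $t$. Thus $\G_4$ is the class of even-hole-free graphs. The class changes character as $t$ grows. Already $\G_5$ contains all complete bipartite graphs, and $\G_{t+1}$ contains every graph with no hole longer than $t$, and so every graph with no induced $t$-vertex path. Membership in $\G_t$ can be tested in polynomial time \cite{CookSeymour}.

A set of vertices is \emph{stable} (or \emph{independent}) if its members are pairwise non-adjacent, and $\alpha(X)$ is the largest size of a stable subset of $X$. \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) asks for a heaviest stable set in a vertex-weighted graph. \textsc{Weighted Feedback Vertex Set} asks for a lightest set of vertices whose deletion leaves a forest. An algorithm is \emph{quasi-polynomial} if it runs in time $2^{\log^{O(1)}n}$ on $n$-vertex graphs.

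Two separate lines of work give quasi-polynomial algorithms for these problems when holes are excluded. The first began with the algorithm of Gartland and Lokshtanov \cite{GL} for \textsc{MWIS} in graphs with no long induced path. It was simplified in \cite{PPR}, and extended in \cite{GLPPR} to graphs with no long hole and to many other problems. These algorithms branch on vertices whose neighborhoods meet many short paths.

The second line is structural. The \emph{tree independence number} of $G$ \cite{DMS} is the least $k$ such that $G$ has a tree decomposition in which every bag $B$ has $\alpha(B)\le k$. Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl \cite{source} proved that even-hole-free graphs have tree independence number $O(\log^{10}n)$, and their algorithms are dynamic programs over such a decomposition. For the unweighted problem in even-hole-free graphs, a polynomial-time algorithm has since been announced \cite{ehfpoly}.

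Neither approach applies to $\G_t$. The first needs all holes to be short. The second fails because $K_{s,s}$ has tree independence number $s$, and the proof in \cite{source} also relies on cutset theorems that use the absence of even holes of every length.

\smallskip\noindent{\bf Our results.} We show that the long even holes are the only ones that need to be excluded.

\begin{theorem}\label{alg}
For every $t\ge4$, \textsc{MWIS} and \textsc{Weighted Feedback Vertex Set} can be solved in quasi-polynomial time in $\G_t$.
\end{theorem}

We also show that complete bipartite graphs are the only obstruction to small tree independence number in $\G_t$.

\begin{theorem}\label{tin}
For all $s\ge1$ and $t\ge4$ there is a constant $c$ such that every graph in $\G_t$ with $n\ge2$ vertices and no induced $K_{s,s}$ has tree independence number at most $c\log^c n$.
\end{theorem}

The bound cannot be made constant, because of the layered wheels of Sintiari and Trotignon \cite{layered}. By \cite{LPR}, Theorem~\ref{tin} also gives a quasi-polynomial algorithm, in the graphs it covers, for finding a heaviest induced subgraph of bounded treewidth with a fixed CMSO$_2$ property.

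\smallskip\noindent{\bf Comparison with earlier results.} The case $s=2$, $t=4$ of Theorem~\ref{tin} is the main theorem of \cite{source}, apart from the value of the exponent. Our proof does not use that theorem or any decomposition theorem for even-hole-free graphs.

To our knowledge, no quasi-polynomial exact algorithm was known for $\G_t$ with $t\ge5$. The class excludes a planar induced minor (by Lemma~\ref{web}), so the approximation scheme of Bonnet and Chang \cite{BCqptas} applies to it. That property alone is not enough for an exact algorithm: independent set is \textsf{NP}-hard even when the $5\times5$ grid is excluded as an induced minor \cite{BChard}.

We have not tried to optimize exponents, and we do not improve the bounds of \cite{source,GLPPR,PPR} in the classes they treat. Whether \textsc{MWIS} is polynomial-time solvable in $\G_t$ remains open.

\smallskip\noindent{\bf Organization of the paper.} Section~\ref{prelim} contains definitions and the results we quote. Section~\ref{outline} states the separator theorem behind Theorems~\ref{alg} and~\ref{tin} and sketches its proof. The remaining sections give the details.

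\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and logarithms are to base $2$. We identify induced subgraphs with their vertex sets, and connected sets are non-empty. A \emph{path} or \emph{tree} in a graph is always induced. We write $N[X]$ for the union of $X$ and the set of its neighbors. Two sets \emph{touch} if they intersect or an edge joins them, and otherwise they are \emph{anticomplete}. Two disjoint sets are \emph{complete} to each other if all edges between them are present.

A \emph{theta} consists of two non-adjacent vertices and three paths between them with pairwise anticomplete interiors. Two of the paths have the same parity. Hence no graph in $\G_t$ contains a theta whose paths all have length at least $t$.

A \emph{weight function} assigns non-negative reals to the vertices, with total at most $1$. A connected set is \emph{big} if its weight exceeds $1/2$, so a graph has at most one big component. A set $X$ is a \emph{balanced separator} of $G$ if $G\setminus X$ has no big component. The following is the Gy\'arf\'as path argument; see \cite{CPPT}.

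\begin{lemma}\label{gyarfas}
If $G$ has a big component, then $N[Q]$ is a balanced separator for some path $Q$ in $G$.
\end{lemma}

An \emph{extended strip decomposition} $(H,\eta)$ of $G$ consists of a graph $H$ and a partition of $V(G)$ into possibly empty \emph{atoms} $\eta(p)$, $\eta(pq)$ and $\eta(pqr)$, indexed by the vertices, edges and triangles of $H$. Each edge atom $\eta(pq)$ has two specified subsets $\eta(pq,p)$ and $\eta(pq,q)$, its \emph{interfaces at} $p$ and $q$. We require that the interfaces at $p$ of distinct edges are complete to each other, and that every other edge of $G$ between distinct atoms joins
\begin{itemize}
\item some $\eta(p)$ to an interface at $p$, or
\item some $\eta(pqr)$ to $\eta(pq,p)\cap\eta(pq,q)$, for an edge $pq$ of the triangle $pqr$.
\end{itemize}
A vertex $z$ is \emph{peripheral} if $\{z\}$ is the interface at a leaf of $H$. A \emph{particle} is a vertex atom, a triangle atom, or a set $\eta(pq)\cup\eta(p)\cup\eta(q)\cup\bigcup_r\eta(pqr)$. Distinct atoms that are not edge atoms are anticomplete, and this gives the following.

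\begin{lemma}\label{cross}
If a path has its ends in distinct edge atoms $\eta(e)$ and $\eta(f)$, and has no other vertex in an edge atom, then $e$ and $f$ have a common end $p$ such that the ends of the path lie in $\eta(e,p)$ and $\eta(f,p)$. A connected set that meets at most one edge atom is contained in a particle.
\end{lemma}

We use the three-in-a-tree theorem, in the form given in \cite{CPPT}, and a lemma that accompanies it.

\begin{theorem}[Chudnovsky, Seymour \cite{3tree}]\label{3tree}
Let $X\subseteq V(G)$ with $|X|\ge3$. If no tree in $G$ contains three vertices of $X$, then $G$ has an extended strip decomposition in which every vertex of $X$ is peripheral.
\end{theorem}

\begin{lemma}[Chudnovsky, Pilipczuk, Pilipczuk, Thomass\'e \cite{CPPT}; see also \cite{Majewski}]\label{particle}
In an extended strip decomposition, no particle touches each of three pairwise anticomplete paths that all have a peripheral end.
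\end{lemma}

A \emph{parity graph} is a graph in which any two paths with the same ends have the same parity. A \emph{split} is a partition $(V_1,V_2)$ of the vertex set, with $|V_1|,|V_2|\ge2$, such that the vertices of $V_1$ with a neighbor in $V_2$ are complete to the vertices of $V_2$ with a neighbor in $V_1$.

\begin{theorem}[Cicerone, Di Stefano \cite{parity}]\label{split}
Every connected parity graph is complete, is bipartite, or has a split.
\end{theorem}

Finally we describe our separators. A \emph{threshold set of length $k$} is a set
\[
\{v\in V(G): v\in N[x_i]\text{ for at least $\theta$ values of }i\},
\]
where $x_1,\dots,x_k$ is a sequence of vertices and $1\le\theta\le k$. In an $n$-vertex graph there are $2^{O(k\log(kn))}$ unions of threshold sets of total length at most $k$, and they can be listed in the same time.

A non-empty family $\F$ of subsets of $V(G)$ is \emph{$s$-sparse} if there are no $F,F'\in\F$, possibly equal, such that $s$ vertices of $F$ are complete to $s$ vertices of $F'$. A \emph{$k$-cover} (for $\F$) is a union of threshold sets of total length at most $k$ that contains at most $k$ vertices of each member of $\F$. The union of a $k$-cover and a $k'$-cover is a $(k+k')$-cover.

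\section{Proof Outline}\label{outline}

Our goal is the following.

\begin{theorem}\label{main}
For all $s\ge1$ and $t\ge4$ there is a constant $c$ with the following property. Let $G\in\G_t$ have $n\ge2$ vertices, and let $\F$ be an $s$-sparse family in $G$. Then for every weight function, $G$ has a balanced separator that is a $(c\log^c n)$-cover for $\F$.
\end{theorem}

For Theorem~\ref{alg}, the family $\F$ consists of a single optimal solution. The algorithm does not know that solution, but it can afford to try every union of few threshold sets. For Theorem~\ref{tin}, $\F$ is the family of all stable sets.

Call a set \emph{cheap} if it lies in a cover of polylogarithmic size. The overall plan is that of \cite{source}. We find a balanced separator dominated by few vertices, show that pairs of vertices have cheap separators, and combine the two facts. The individual steps are different. In particular, two vertices joined by many short paths need not have a cheap separator, so we only separate vertices that are far apart.

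\paragraph{Separating two vertices.} Suppose that $a$ and $b$ lie in connected sets $A$ and $B$ that are far apart, and consider the shortest paths from $A$ to $B$. If two random such paths often touch, then a cheap set meets many of them. Otherwise a large random sample of them is pairwise anticomplete. Any two paths of the sample lie in a long hole, which must be odd. This determines the parities of all paths through $A$ and through $B$. It follows that on one of the two sides there is a large set of ends of which no three lie in a tree. Theorem~\ref{3tree} then gives a cheap set that cuts almost all of these ends off from $a$ or from $b$.

Repeating this increases the distance between the two sides. Once the distance has about doubled, there are two disjoint regions that every path from $a$ to $b$ must cross, and we continue in the smaller one. After $O(\log n)$ rounds the region is empty. This replaces the analysis of wheels and hubs in \cite{source}.

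\paragraph{Ideas from elsewhere.} Exploiting vertices that touch many short paths goes back to \cite{GL}, and the potential function in Lemma~\ref{far} is that of \cite{PPR}. Applying Theorem~\ref{3tree} to pieces of a Gy\'arf\'as path is the method of \cite{CPPT,Majewski}. Combining two dominated separators by separating their dominating sets is done in \cite{HS,CR}. Deleting all but one interface at a vertex of $H$ is also used in \cite{CR}.

\subsection{Organization of the Proof}
Section~\ref{sec:web} gives a way to find long even holes. Section~\ref{sec:dom} produces dominated balanced separators. Sections~\ref{sec:cheap} and~\ref{sec:terminals} construct cheap sets, and Section~\ref{sec:pair} uses them to separate two vertices. Theorem~\ref{main} is proved in Section~\ref{sec:balanced}, and Theorems~\ref{alg} and~\ref{tin} in Section~\ref{sec:apps}.

\section{Even holes from large treewidth}\label{sec:web}

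\begin{lemma}\label{web}
For every $t$ there is an integer $\tau\ge2$ with the following property. Let $G\in\G_t$, let $J$ be a graph, and let $(P_e:e\in E(J))$ be connected sets in $G$ such that $P_e$ touches $P_f$ if and only if $e$ and $f$ have a common end. Then $J$ has treewidth less than $\tau$.
\end{lemma}

\begin{proof}
By the grid theorem \cite{grid}, we can choose $\tau$ so that every graph of treewidth at least $\tau$ has a subgraph that is a subdivision of $K_4$ in which all six branches have length at least $t+2$. Suppose that $J$ has such a subgraph, with branch vertices $1,2,3,4$. Let $D_i$ be the union of the sets $P_e$ over the three edges $e$ of the subgraph that are incident with $i$.

Let $e_1,\dots,e_k$ be the edges of the branch from $i$ to $j$. Let $R_{ij}$ be a shortest path in $P_{e_2}\cup\dots\cup P_{e_{k-1}}$ from $N[D_i]$ to $N[D_j]$. It has at least $k-2\ge t$ vertices and is disjoint from $D_i\cup D_j$. Only its first vertex has a neighbor in $D_i$, and only its last has a neighbor in $D_j$. Apart from these adjacencies, the four sets $D_i$ and the six paths $R_{ij}$ are pairwise anticomplete.

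For each $i$, and each two of the three paths at $i$, fix a \emph{connector}, that is, a path between their ends with interior in $D_i$. Each of the seven cycles of $K_4$ now gives a hole of length at least $t$. Each $R_{ij}$ lies in four of these holes and each connector lies in two. So the seven lengths have an even sum, and one of them is even, a contradiction.
\end{proof}

From now on, $t\ge4$ is fixed and $\tau$ is as in Lemma~\ref{web}.

\section{Dominated balanced separators}\label{sec:dom}

For even-hole-free graphs the next result was proved in \cite{TWXV}.

\begin{theorem}\label{dom}
There is an integer $K=K(t)$ such that for every $G\in\G_t$ and every weight function there is a set $Y$ with $|Y|\le K$ such that $N[Y]$ is a balanced separator of $G$.
\end{theorem}

\begin{proof}
For $S\subseteq V(G)$, let $\varphi(S)$ be the least size of a set $Y$ such that no big component of $G\setminus N[Y]$ touches $S$. Then $\varphi$ is monotone and subadditive, and $\varphi(\{v\})\le1$ for every vertex $v$. Let $h=4t+2\tau+1$ and $K=12h+6\tau+5$, and suppose that $\varphi(V(G))>K$. For $|Y|\le K$, let $\beta(Y)$ be the big component of $G\setminus N[Y]$.

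\sta{There are a set $Y_0$ with $|Y_0|\le3h$, an induced subgraph $G'$ containing $\beta(Y_0)$, and pairwise anticomplete paths $L_1,L_2,L_3$ in $G'$, such that $\varphi(L_i)>|Y_0|+2\tau$ for each $i$, and no tree in $G'$ contains the first vertices $z_1,z_2,z_3$ of all three paths.\label{fan}}

Let $Q$ be as in Lemma~\ref{gyarfas}. Every big connected set touches $Q$, so $\varphi(Q)=\varphi(V(G))>K$. Cutting $Q$ greedily, we find three pairwise anticomplete subpaths, the $i$th consisting of a path $M_i$ followed by a path $L_i$, with $\varphi(M_i)=h$ and $\varphi(L_i)=3h+2\tau+1$. Let $z_i$ be the first vertex of $L_i$, and let $M=M_1\cup M_2\cup M_3$. Choose $Y_0$ with $|Y_0|\le3h$ such that $\beta(Y_0)$ is anticomplete to $M$, and let $G'=(G\setminus N[M])\cup\{z_1,z_2,z_3\}$. If no tree in $G'$ contains $z_1,z_2,z_3$, then \eqref{fan} holds.

Otherwise, a minimal such tree together with $M$ forms an induced subdivision of $K_{1,3}$. Let $u$ be its center. Each of its three legs (excluding $u$) contains one of the $M_i$, and so has $\varphi\ge h$. We now choose the objects of \eqref{fan} again. Let $Y_0$ consist of $u$ and the first $t-1$ vertices of each leg. Let $L_i$ be the rest of the $i$th leg, with first vertex $z_i$, and let $G'=(G\setminus N[Y_0])\cup\{z_1,z_2,z_3\}$. Then $\varphi(L_i)>h-t>|Y_0|+2\tau$. A minimal tree in $G'$ containing $z_1,z_2,z_3$ would form, with $Y_0$, a theta whose paths have length at least $t$. So there is no such tree. This proves \eqref{fan}.

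\medskip
By Theorem~\ref{3tree}, $G'$ has an extended strip decomposition $(H,\eta)$ in which $z_1,z_2,z_3$ are peripheral. If $Y\supseteq Y_0$ and $|Y|\le|Y_0|+2\tau$, then $\beta(Y)$ lies in $G'$ and touches each $L_i$. By Lemmas~\ref{particle} and~\ref{cross}, it meets at least two edge atoms.

A \emph{rung} of an edge $pq$ is a path in $\eta(pq)$ from one interface to the other. If a non-pendant edge $pq$ has no rung, replace it by a pendant edge at $p$ and a pendant edge at $q$. The first receives the components of $\eta(pq)$ that meet $\eta(pq,p)$, and the second receives the rest. A triangle atom $\eta(pqr)$ has no neighbor in $\eta(pq)$, so we may add it to $\eta(r)$. This operation only splits edge atoms, so the conclusion of the previous paragraph is preserved. Thus we may assume that every non-pendant edge has a rung. Rungs of two edges touch exactly when the edges have a common end. By Lemma~\ref{web}, $H$ has a tree decomposition $(T,\chi)$ with bags of size at most $\tau$.

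For each $p\in V(H)$ with a non-empty interface, choose a vertex $v_p$ in an interface at $p$. For $S\subseteq V(H)$ with $|S|\le2\tau$, let $\beta_S=\beta(Y_0\cup\{v_p:p\in S\})$, and let $E_S$ be the set of edges whose atoms meet $\beta_S$. Then $|E_S|\ge2$, and $\beta_S$ meets at most one interface at each $p\in S$. By Lemma~\ref{cross}, any two edges of $E_S$ are joined by a sequence of edges of $E_S$ in which consecutive edges have a common end outside $S$. Hence some component $C(S)$ of $H\setminus S$ contains an end of every edge of $E_S$, and contains all of their ends outside $S$. If $S\subseteq S'$, then $\beta_{S'}\subseteq\beta_S$, and so $C(S')\subseteq C(S)$.

For each node $x$ of $T$, the bags that meet $C(\chi(x))$ lie in one component of $T\setminus x$. Let $x$ point towards that component. Some two adjacent nodes $x,y$ point towards each other, and then $C(\chi(x))$ and $C(\chi(y))$ are disjoint. But both contain $C(\chi(x)\cup\chi(y))$, a contradiction.
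\end{proof}

\section{Cheap sets}\label{sec:cheap}

In Sections~\ref{sec:cheap}--\ref{sec:balanced} we fix $s$, $G$, $n$ and $\F$ as in Theorem~\ref{main}. Implicit constants depend only on $s$ and $t$. We write $\Ot$ for a quantity bounded by $c\log^c n$ for such a constant $c$, and $\Omt$ for one that is at least $1/\Ot$. A set is \emph{cheap} if it is contained in an $\Ot$-cover. A union of $\Ot$ cheap sets is cheap.

\begin{lemma}\label{threshold}
Let $\mu$ be a probability distribution on $V(G)$ and let $0<\gamma\le1$. There is an $O(\gamma^{-1}\log n)$-cover $X$ such that either $\mu(X)\ge(\gamma/8)^s$, or $X$ contains every vertex $v$ with $\mu(N[v])\ge\gamma$.
\end{lemma}

\begin{proof}
Let $U=\{v:\mu(N[v])\ge\gamma/4\}$ and $M=\lceil8s/\gamma\rceil$.

Suppose first that $U$ contains a set $W$ of $M$ vertices from one member of $\F$. For $u$ drawn from $\mu$, the mean of $|N[u]\cap W|$ is at least $\gamma M/4$. Let $A$ be a random $s$-subset of $W$. Given $u$, the probability that $A\subseteq N[u]$ is at least $(\max\{|N[u]\cap W|-s,0\}/M)^s$. By convexity, for some $A$ the threshold set $X=\bigcap_{a\in A}N[a]$ has
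\[
\mu(X)\ge(\gamma/4-s/M)^s\ge(\gamma/8)^s.
\]
Since $X\setminus A$ is complete to $A$ and $\F$ is $s$-sparse, $X$ has fewer than $2s$ vertices in each member of $\F$.

So we may assume that $U$ has fewer than $M$ vertices in each member of $\F$. Draw $k=O(\gamma^{-1}\log n)$ independent samples $x_1,\dots,x_k$ from $\mu$. Let $X$ be the set of vertices that lie in $N[x_i]$ for at least $\gamma k/2$ values of $i$. By the Chernoff bound, with positive probability $X$ is contained in $U$ and contains every $v$ with $\mu(N[v])\ge\gamma$.
\end{proof}

\begin{lemma}\label{touch}
Let $P$ be a random non-empty set of $\Ot$ vertices. If two independent copies of $P$ touch with probability $\Omt$, then some cheap set meets $P$ with probability $\Omt$.
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of a uniformly random vertex of $P$. For $v$ drawn from $\mu$, the mean of $\mu(N[v])$ is at least $2\gamma$, for some $\gamma=\Omt$. So the vertices $v$ with $\mu(N[v])\ge\gamma$ have total mass at least $\gamma$. In both outcomes of Lemma~\ref{threshold} we have $\mu(X)=\Omt$.
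\end{proof}

\begin{lemma}\label{parts}
If $B_1,\dots,B_k$ are pairwise complete to each other, then some $O(\log^2n)$-cover contains all but at most one of them.
\end{lemma}

\begin{proof}
We build the cover in steps. Let $B$ be the set of vertices of $\bigcup_iB_i$ not yet covered. If $B\ne\emptyset$, apply Lemma~\ref{threshold} with $\gamma=1/2$ to the uniform distribution on $B$, and add $X$ to the cover. The first outcome removes a constant fraction of $B$, so it occurs $O(\log n)$ times. In the second outcome, $X$ contains every $B_i$ with $|B_i\cap B|\le|B|/2$, and we stop.
\end{proof}

\section{Cutting off terminals}\label{sec:terminals}

The first lemma of this section is a Ramsey theorem for parities. It is important that the bound is polynomial.

\begin{lemma}\label{ramsey}
Let $F$ be a connected graph and let $X$ be a set of $m\ge2$ vertices of $F$. Suppose that for any two vertices of $X$, all paths between them have the same parity. Then there is $X'\subseteq X$ with $|X'|\ge\sqrt{m-1}$ such that the sum of the three pairwise distances has the same parity for all triples in $X'$.
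\end{lemma}

\begin{proof}
We may replace $F$ by a minimal connected induced subgraph containing $X$. Then every vertex outside $X$ is a cut vertex, and each component left by deleting it meets $X$. So every vertex $u$ of a block is joined to $X$ by a path, possibly of length zero, that meets the block only in $u$. Hence the paths between two vertices of a block extend, all in the same way, to paths between two vertices of $X$. It follows that $F$ is a parity graph.

For a connected parity graph $F$ with distance function $d$, and $r\in V(F)$, let $\Gamma(F,r)$ be the graph on $V(F)\setminus\{r\}$ in which $u,v$ are adjacent if $d(u,v)+d(u,r)+d(v,r)$ is odd.

\sta{$\Gamma(F,r)$ has no induced four-vertex path.\label{cograph}}

We use induction on $|V(F)|$. If $F$ is complete then $\Gamma(F,r)$ is complete, and if $F$ is bipartite then $\Gamma(F,r)$ has no edges. Otherwise, by Theorem~\ref{split}, $F$ has a split $(V_1,V_2)$, say with $r\in V_1$. For $i=1,2$, choose $w_i\in V_{3-i}$ with a neighbor in $V_i$. Let $F_i$ be the subgraph induced by $V_i\cup\{w_i\}$, with distance function $d_i$. Then $d$ and $d_i$ agree on $V_i$, and $d(v,u)=d_1(v,w_1)+d_2(u,w_2)-1$ for $v\in V_1$ and $u\in V_2$. Therefore $\Gamma(F,r)$ is obtained from $\Gamma(F_1,r)$ by substituting $\Gamma(F_2,w_2)$ for the vertex $w_1$. Substitution creates no induced four-vertex path. This proves \eqref{cograph}.

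\medskip
Choose $r\in X$. By \eqref{cograph}, $\Gamma(F,r)$ is perfect, so $X\setminus\{r\}$ contains a clique or stable set $X'$ of $\Gamma(F,r)$ with $|X'|\ge\sqrt{m-1}$. For a triple in $X'$, the sum of the pairwise distances has the same parity as the number of edges of $\Gamma(F,r)$ in the triple.
\end{proof}

\begin{lemma}\label{cutoff}
Let $F$ be an induced subgraph of $G$, let $a\in V(F)$, and let $X\subseteq V(F)$ be such that no tree in $F$ contains three vertices of $X$. Then there is an $O(\log^2n)$-cover $Z$ such that the component of $F\setminus(Z\setminus\{a\})$ containing $a$ has at most six vertices of $X$.
\end{lemma}

\begin{proof}
We may assume that $|X|\ge3$. Let $(H,\eta)$ be given by Theorem~\ref{3tree}. Every vertex of $X$ lies in an edge atom, and each edge atom contains at most two of them. By Lemma~\ref{parts}, for each non-isolated $p\in V(H)$ there are an edge $e_p$ at $p$ and an $O(\log^2n)$-cover $Z_p$ that contains every interface at $p$ except possibly $\eta(e_p,p)$. For isolated $p$, let $Z_p=\emptyset$.

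The atom containing $a$ is indexed by a vertex, edge or triangle of $H$; let $S_0$ be its vertex set. Let $E_0$ consist of the edges $e_p$ with $p\in S_0$, together with the edge whose atom contains $a$, if there is one. Let $S$ consist of $S_0$ and the ends of the edges in $E_0$. Then $|E_0|\le3$ and $|S|\le6$. Let $Z=\bigcup_{p\in S}Z_p$. It suffices to show that a path from $a$ in $F\setminus(Z\setminus\{a\})$ meets no atom $\eta(f)$ with $f\in E(H)\setminus E_0$.

Suppose it does, and let $v\in\eta(f)$ be its first vertex in such an atom. If no earlier vertex lies in an edge atom, then $v\in\eta(f,p)$ for some $p\in S_0$. Since $v\notin Z$, we get $f=e_p\in E_0$, a contradiction. So let $u\in\eta(e)$ be the last vertex before $v$ in an edge atom; then $e\in E_0$. By Lemma~\ref{cross}, $u\in\eta(e,p)$ and $v\in\eta(f,p)$ for some $p$, and $p\in S$. Since $v\notin Z$, we have $f=e_p$. Then $u\in Z$, so $u=a$ and $p\in S_0$. Again $f\in E_0$, a contradiction.
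\end{proof}

\section{Separating a pair of vertices}\label{sec:pair}

The next lemma pushes two sides apart. Like the local-to-global theorem of \cite{source}, it turns cutsets that serve a few vertices into a cutset that serves many.

\begin{lemma}\label{stretch}
Let $G_0$ be an induced subgraph of $G$, and let $A,B\subseteq V(G_0)$ be at distance at least $t$ in $G_0$. Let $a\in A$, $b\in B$ and $D=O(\log n)$. For $Z\subseteq V(G)\setminus\{a,b\}$, let $A_Z$ be the component of $A\setminus Z$ containing $a$, and let $B_Z$ be the component of $B\setminus Z$ containing $b$. Then there is a cheap set $Z$ such that $A_Z$ and $B_Z$ are at distance at least $D$ in $G_0\setminus Z$.
\end{lemma}

\begin{proof}
We start with $Z=\emptyset$ and enlarge it repeatedly. As $Z$ grows, $A_Z$ and $B_Z$ shrink, so their distance $d$ in $G_0\setminus Z$ never decreases. Suppose that $d<D$. Let $\mathcal P(Z)$ be the set of interiors of the paths of length $d$ from $A_Z$ to $B_Z$ in $G_0\setminus Z$. Say that $Z'$ \emph{destroys} $P\in\mathcal P(Z)$ if $P$ is no longer such an interior, for the same $d$, after $Z'\setminus\{a,b\}$ is added to $Z$. Enlarging $Z$ creates no new interiors for this $d$.

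\sta{Some cheap set destroys an $\Omt$ fraction of $\mathcal P(Z)$.\label{destroy}}

Since $|\mathcal P(Z)|\le n^D$, after $\Ot$ applications of \eqref{destroy} the distance increases. So \eqref{destroy} implies the lemma, and it remains to prove it.

Let $\mathcal Z$ be the family of all covers of the size allowed by Lemma~\ref{cutoff}. Then $\log|\mathcal Z|=O(\log^3n)$. Put $q=\lceil\log|\mathcal Z|\rceil+2$ and $m=(q+6)^2+1$. Choose $P_1,\dots,P_m$ from $\mathcal P(Z)$ independently and uniformly.

If $P_1$ and $P_2$ touch with probability at least $1/m^2$, then \eqref{destroy} follows from Lemma~\ref{touch}. So we may assume that, with probability more than $1/2$, the paths $P_1,\dots,P_m$ are pairwise anticomplete. We may also assume that each member of $\mathcal Z$ destroys less than a $1/(2m)$ fraction of $\mathcal P(Z)$. Then the probability that some member of $\mathcal Z$ destroys $q$ of the $P_i$ is at most
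\[
|\mathcal Z|\binom mq(2m)^{-q}\le|\mathcal Z|2^{-q}\le1/4.
\]
So we can fix pairwise anticomplete $P_1,\dots,P_m$ such that no member of $\mathcal Z$ destroys $q$ of them.

Let $x_i$ be the only vertex of $P_i$ with a neighbor in $A_Z$, and let $y_i$ be the only one with a neighbor in $B_Z$. These are the ends of $P_i$. Let
\[
F_A=A_Z\cup\{x_1,\dots,x_m\}\quad\text{and}\quad F_B=B_Z\cup\{y_1,\dots,y_m\}.
\]
These graphs are connected, and they are anticomplete because $d\ge t\ge4$. For $i\ne j$, every path from $x_i$ to $x_j$ in $F_A$ and every path from $y_i$ to $y_j$ in $F_B$ form, with $P_i$ and $P_j$, a hole of length at least $t$. This hole is odd, and $P_i$ and $P_j$ have equal length. Consequently all paths from $x_i$ to $x_j$ in $F_A$ have the same parity $\alpha_{ij}$, all paths from $y_i$ to $y_j$ in $F_B$ have the same parity $\beta_{ij}$, and $\alpha_{ij}+\beta_{ij}$ is odd.

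By Lemma~\ref{ramsey}, there is a set $I$ of at least $q+6$ indices such that $\alpha_{ij}+\alpha_{jk}+\alpha_{ik}$ has the same parity for all distinct $i,j,k\in I$. If these sums are even, then the corresponding sums of the $\beta_{ij}$ are odd. By symmetry, we may assume that the sums for $F_A$ are odd. The three paths between three vertices of a tree have even total length. So no tree in $F_A$ contains three vertices of $\{x_i:i\in I\}$.

By Lemma~\ref{cutoff}, there is $Z'\in\mathcal Z$ such that at most six of these vertices lie in the component of $F_A\setminus(Z'\setminus\{a\})$ containing $a$. If $Z'$ does not destroy $P_i$, then $x_i$ lies in that component. So $Z'$ destroys at least $q$ of the $P_i$, a contradiction. This proves \eqref{destroy}.
\end{proof}

\begin{theorem}\label{pair}
Let $G_0$ be an induced subgraph of $G$, and let $a,b$ be vertices at distance at least $t$ in $G_0$. Then there is a cheap set $Z\subseteq V(G)\setminus\{a,b\}$ such that $a$ and $b$ lie in different components of $G_0\setminus Z$.
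\end{theorem}

\begin{proof}
A \emph{frame of width $w$} in an induced subgraph $G_1$ of $G_0$ is a pair of sets at distance at least $w$ in $G_1$, one containing $a$ and the other containing $b$. Its \emph{interior} is the set of vertices of $G_1$ in neither set.

\sta{Let $(A,B)$ be a frame in $G_1$ of width $w$ with interior $R$, where $2t\le w=O(\log n)$. Then there is a cheap set $Z\subseteq V(G)\setminus\{a,b\}$ such that $G_1\setminus Z$ has a frame of width $w-t$ whose interior has at most $|R|/2$ vertices.\label{halve}}

Let $r=\lfloor(w-t)/2\rfloor$. Let $A^+$ and $B^+$ be the sets of vertices within distance $r$ of $A$ and of $B$ in $G_1$. They are at distance at least $t$. Apply Lemma~\ref{stretch} to $G_1,A^+,B^+$ with $D=4r+1$ to obtain $Z$. Let $A'=A\cap A^+_Z$ and $B'=B\cap B^+_Z$. Let $R_a$ be the set of vertices whose distance from $A'$ in $G_1\setminus Z$ is between $1$ and $2r$, and define $R_b$ likewise from $B'$.

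We claim that $R_a\subseteq R$. It is disjoint from $B$ because $2r<w$. Suppose that $v\in A$ is joined to $A'$ by a path of length at most $2r$ in $G_1\setminus Z$. Both ends of this path are in $A$, so the path lies in $A^+$. Hence $v\in A^+_Z$, so $v\in A'$ and $v\notin R_a$. This proves the claim, and similarly $R_b\subseteq R$.

The sets $A'$ and $B'$ are at distance more than $4r$ in $G_1\setminus Z$, so $R_a$ and $R_b$ are disjoint. By symmetry, we may assume that $|R_a|\le|R|/2$. Now $A'$ and $V(G_1)\setminus(Z\cup A'\cup R_a)$ form a frame in $G_1\setminus Z$ with interior $R_a$ and width $2r+1\ge w-t$. This proves \eqref{halve}.

\medskip
By Lemma~\ref{stretch} with $A=\{a\}$ and $B=\{b\}$, after deleting a cheap set we have a frame of width $t(\lceil\log n\rceil+3)$. Applying \eqref{halve} $\lceil\log n\rceil+1$ times, we reach a frame of width $2t$ with empty interior. Its two sets are anticomplete and together contain every remaining vertex. The union of the $O(\log n)$ deleted sets is cheap.
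\end{proof}

\section{From pairs of vertices to balanced separators}\label{sec:balanced}

To use Theorem~\ref{pair}, we need two dominating sets that are far apart. Let $K$ be as in Theorem~\ref{dom}.

\begin{lemma}\label{far}
There is $k_0=\Ot$ such that for every family $\mathcal Y$ of non-empty sets of at most $K$ vertices there is a $k_0$-cover $Z$ for which one of the following holds:
\begin{itemize}
\item $Z$ meets every member of $\mathcal Y$; or
\item two members of $\mathcal Y$ are disjoint from $Z$ and are at distance at least $t$ in $G\setminus Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with $Z=\emptyset$ and enlarge it while neither outcome holds. Let $\mathcal Y_Z$ be the set of members of $\mathcal Y$ disjoint from $Z$. For $Y,Y'\in\mathcal Y_Z$, possibly equal, let $\mathcal B(Y,Y')$ be the set of paths in $G\setminus Z$ from $Y$ to $Y'$ with at most $t$ vertices. Since neither outcome holds, $\mathcal Y_Z$ and all the sets $\mathcal B(Y,Y')$ are non-empty. Choose $Y,Y'\in\mathcal Y_Z$ independently and uniformly, and then choose $P\in\mathcal B(Y,Y')$ uniformly. Let $m=2\tau K^2+1$.

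\sta{Two independent copies of $P$ touch with probability at least $1/m^4$.\label{dense}}

Suppose not. Choose $Y_1,\dots,Y_m\in\mathcal Y_Z$ independently and uniformly, and then choose $P_{ij}\in\mathcal B(Y_i,Y_j)$ independently and uniformly for all $i<j$. If $\{i,j\}$ and $\{k,l\}$ are disjoint, then $P_{ij}$ and $P_{kl}$ are independent copies of $P$. So there is a choice in which all such pairs of paths are anticomplete. Fix it.

Choose $y_i\in Y_i$ uniformly for each $i$. Let $J$ be the graph on $\{1,\dots,m\}$ in which $i<j$ are adjacent if $P_{ij}$ runs from $y_i$ to $y_j$. For some choice of the $y_i$, the average degree of $J$ is at least $(m-1)/K^2=2\tau$, and so $J$ has treewidth at least $\tau$. But the paths of two edges of $J$ touch exactly when the edges have a common end. This contradicts Lemma~\ref{web}, and proves \eqref{dense}.

\medskip
By Lemma~\ref{touch}, some $\Ot$-cover meets $P$ with probability $\delta=\Omt$. Add it to $Z$. To bound the number of steps, consider
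\[
\Phi=\sum_{Y,Y'\in\mathcal Y_Z}\bigl(1+\log|\mathcal B(Y,Y')|\bigr).
\]
Each term is between $1$ and $O(\log n)$. Suppose that the process does not stop after this step. If a fraction $x$ of $\mathcal B(Y,Y')$ is met, then its term either disappears or decreases by at least $x$. So $\Phi$ decreases by at least $\delta|\mathcal Y_Z|^2$, which is an $\Omt$ fraction of $\Phi$. Initially $\Phi\le n^{O(1)}$. Hence there are $\Ot$ steps, and this bound does not depend on $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k_0$ be as in Lemma~\ref{far}. Let $\mathcal Y$ be the family of all non-empty sets $Y$ with $|Y|\le K$ such that $Z_Y\cup N[Y]$ is a balanced separator for some $k_0$-cover $Z_Y$. Let $Z$ be given by Lemma~\ref{far}.

Suppose that $Z$ meets every member of $\mathcal Y$. By Theorem~\ref{dom} applied to $G\setminus Z$, there is a set $Y$ disjoint from $Z$ with $|Y|\le K$ such that $Z\cup N[Y]$ is a balanced separator of $G$. Since $Y\notin\mathcal Y$, it is empty. So $Z$ itself is a balanced separator, as required.

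Otherwise there are $Y,Y'\in\mathcal Y$, disjoint from $Z$, at distance at least $t$ in $G\setminus Z$. For $y\in Y$ and $y'\in Y'$, Theorem~\ref{pair} gives a cheap set $Z_{yy'}$ that avoids $y$ and $y'$ and separates them in $G\setminus Z$. Let $Z^*$ be an $\Ot$-cover containing $Z$, $Z_Y$, $Z_{Y'}$ and all the sets $Z_{yy'}$.

Suppose that $G\setminus Z^*$ has a big component $C$. Since $C$ avoids $Z_Y$, it meets $N[y]$ for some $y\in Y$. Likewise it meets $N[y']$ for some $y'\in Y'$. Then $C\cup\{y,y'\}$ is connected and avoids $Z\cup Z_{yy'}$, a contradiction. So $Z^*$ is a balanced separator.
\end{proof}

\section{The proofs of Theorems~\ref{alg} and~\ref{tin}}\label{sec:apps}

We need the following special case of a lemma from \cite{TI2}.

\begin{lemma}[Chudnovsky, Hajebi, Lokshtanov, Spirkl \cite{TI2}]\label{bs}
If for every weight function $G$ has a balanced separator $X$ with $\alpha(X)\le k$, then the tree independence number of $G$ is at most $5k$.
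\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tin}]
If $G$ has no induced $K_{s,s}$, then the family of all stable sets of $G$ is $s$-sparse. Every $k$-cover $X$ for this family has $\alpha(X)\le k$. Now apply Theorem~\ref{main} and Lemma~\ref{bs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Let $G\in\G_t$ have $n$ vertices, and let $k=\lceil c\log^c n\rceil$, with $c$ from Theorem~\ref{main} for $s=2$. For $C\subseteq V(G)$ with $|C|\ge2$, a \emph{guess} is a pair $(Z,T')$ such that
\begin{itemize}
\item $Z$ is a union of threshold sets of the graph $C$, of total length at most $k$;
\item every component of $C\setminus Z$ has at most $|C|/2$ vertices; and
\item $T'\subseteq Z$ and $|T'|\le k$.
\end{itemize}
All guesses can be listed in quasi-polynomial time. If $F\subseteq C$ induces a forest, then $\{F\}$ is $2$-sparse. So by Theorem~\ref{main}, applied to $C$ with uniform weights, some guess has $T'=F\cap Z$.

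To solve \textsc{MWIS} on $C$, try every guess in which $T'$ is stable. Solve the problem recursively on each component of $C\setminus(Z\cup N[T'])$, and add $T'$ to the union of the answers. Return the heaviest set obtained. It is optimal, because one guess agrees with an optimal solution on $Z$. The recursion has depth at most $\log n$, and each call makes quasi-polynomially many recursive calls.

For \textsc{Weighted Feedback Vertex Set} we find a heaviest induced forest. A call now receives disjoint sets $C$ and $T$; initially $C=V(G)$ and $T=\emptyset$. For $X\subseteq C$, consider the graph on $X\cup T$ formed by the edges with at least one end in $X$. If it is a forest, the \emph{type} of $X$ is the partition of $T$ given by its components. The call returns, for each type, the heaviest set of that type that it finds. If $|C|\le1$ it tries all subsets of $C$.

Otherwise, for each guess $(Z,T')$, it calls itself on $(C',T\cup T')$ for every component $C'$ of $C\setminus Z$. It merges the answers one component at a time, keeping only the heaviest set for each partition of $T\cup T'$. Finally it adds $T'$, with the edges inside $T\cup T'$ that have an end in $T'$. For two edge-disjoint forests that share only the vertices of $T\cup T'$, their partitions determine whether the union is a forest, and which partition it gives. Hence, by induction on $|C|$, for every $X\subseteq C$ that has a type, the call returns a set of the same type that is at least as heavy. Since $|T\cup T'|\le k(\log n+1)$ throughout, there are quasi-polynomially many types, and the running time is quasi-polynomial.
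\end{proof}

\end{document}
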